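\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{One Dollar Each with Two Extra Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among $n$ agents with arbitrary monotone valuations, when no good adds more than a dollar to any bundle. It is an open question whether a subsidy of one dollar per agent always eliminates envy. We do not settle this question in general. We prove that the answer is yes, for every $n$, when there are at most $n+2$ goods. More generally, it is yes whenever all but two of the goods can be split into $n$ bundles that every agent values within a dollar of one another. The bound is tight. The main step shows that any two goods can be added to any $n$ bundles so that, under some envy-free subsidies, each enlarged bundle receives at most a dollar less than the largest subsidy.
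\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

When an estate or a set of offices cannot be divided without envy, a sponsor may close the gap with money. Suppose that no single good ever adds more than a dollar to the value of a bundle. The sponsor must then be ready to pay a dollar to every agent but one, since there may be just one good that everybody wants. With additive valuations she never has to pay more \citep{brustle}. With general monotone valuations, no instance is known in which a dollar each is insufficient, yet the best known guarantee is $O(\log n)$ dollars for each of the $n$ agents \citep{dms}.

The question is easy when there are at most $n$ goods, because each can form its own bundle. One more good is also easy to handle: it can be added to the bundle that carries the largest subsidy. The difficulty begins with the second extra good, and this is the case that we solve.

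\medskip
An example shows what can go wrong. Three agents divide five goods $a,b,c,g,h$. Writing $t(S)=|S\cap\{a,g,h\}|$, their valuations are
\[
v_1(S)=t(S),\quad
v_2(S)=\max\{t(S)+\tfrac12\one_{c\in S},\ \one_{b\in S}\},\quad
v_3(S)=\max\{t(S)+\tfrac12\one_{b\in S},\ \one_{c\in S}\}.
\]
Table~\ref{tab:example} lists the relevant values. The goods $g$ and $h$ are interchangeable.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
 & $\{a\}$ & $\{b\}$ & $\{c\}$ & $\{a,g\}$ & $\{b,g\}$ & $\{c,g\}$ & $\{a,g,h\}$\\
\midrule
Agent 1 & $1$ & $0$ & $0$ & $2$ & $1$ & $1$ & $3$\\
Agent 2 & $1$ & $1$ & $1/2$ & $2$ & $1$ & $3/2$ & $3$\\
Agent 3 & $1$ & $1/2$ & $1$ & $2$ & $3/2$ & $1$ & $3$\\
\bottomrule
\end{tabular}
\caption{Values in the Example}\label{tab:example}
\end{table}

Giving $a,b,c$ to agents $1,2,3$ creates no envy. Adding $g$ to $\{a\}$ looks harmless, since a dollar each for agents $2$ and $3$ restores envy-freeness. But now there is no good place for $h$. If it joins $\{a,g\}$, the other two agents need two dollars each. If it joins $\{b\}$, agent $2$ needs a dollar more than agent $1$, and agent $3$, who has come to envy agent $2$, needs another fifty cents. Reassigning the three bundles does not help, and placing $h$ with $\{c\}$ is symmetric.

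The trouble is that envy accumulates along chains. The first extra good puts its bundle a dollar ahead of the rest. The second makes a third bundle look worse by comparison, and the two effects add up. Here the cure is to place both goods together: with bundles $\{a\}$, $\{c,h\}$, $\{b,g\}$ for agents $1,2,3$, nobody needs any money.

\medskip
We show that such a cure always exists. Theorem~\ref{thm:two} starts from any $n$ bundles and any two further goods. It places the two goods so that each enlarged bundle ends up within a dollar of the most heavily subsidized bundle. The proof holds one good fixed and moves the other from bundle to bundle. It stops when one of the two bundles being replaced can be exchanged equally cheaply for either enlarged bundle. This indifference prevents the two effects from adding up.

Proposition~\ref{prop:spread} draws the consequence for subsidies. If all but two goods can be split into $n$ bundles that each agent values within a dollar of one another, then one dollar each suffices. Proposition~\ref{prop:few} applies this to every instance with at most $n+2$ goods, and to instances with arbitrarily many goods that come in identical copies.

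These results fall short of the general question. They say nothing about arbitrary instances with $n+3$ goods, and they do not improve the worst-case bound of $O(\log n)$. Within their range they give the exact worst-case subsidy, with no restriction on the number of agents or on how goods complement one another.

\medskip
Section~\ref{sec:model} sets up the model and states the main theorem, and Section~\ref{sec:application} derives the subsidy bounds. Section~\ref{sec:discussion} considers computation and the obstacle to a third good. Section~\ref{sec:conclusion} contains closing remarks. Proofs are collected in Appendix~\ref{app}.

\paragraph{Related Literature:}
\citet{halpernshah} introduced the problem of bounding the subsidy needed for envy-freeness. The one-dollar bound is known for additive goods \citep{brustle} and additive mixtures of goods and chores \citep{lms}. It is also known for matroid rank valuations \citep{goko}, for valuations whose marginal values are $0$ or $1$ \citep{barman}, and when each good is valued by only two agents \citep{li}. Each of these results restricts the valuations. Our result for $n+2$ goods restricts only the number of goods.

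For general monotone valuations, \citet{brustle} obtained $2(n-1)$ dollars per agent. This was improved to $n-3/2$ for $n\ge3$ by \citet{kawase}, to $O(\sqrt{n\log n})$ by \citet{ds}, and to $2+5\log_2 n$ by \citet{dms}. With $n+2$ goods, using bundles of at most two goods gives the elementary bound of two dollars. We know of no earlier proof of the one-dollar bound in this case. The additive proof produces an allocation that is also envy-free up to one good, and that approach cannot work here. \citet{pv} give an instance with three agents and four goods in which no such allocation can be made envy-free by subsidies.

The closest work is \citet{dms}. We take from it the idea of offering an enlarged bundle at a subsidy lower by one dollar, and of carrying out exchanges along shortest paths in a graph of utility gaps. Their algorithm never moves a good once it is placed, and lets some subsidy limits rise. We keep the limit at one dollar and choose the two placements jointly.

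Two other ideas are borrowed. Arranging an indifference so that one remaining choice can be left unconstrained is familiar from fair division with a secretive agent \citep{woodall,asada}. Intermediate value arguments for functions that can jump in only one direction appear in \citet{milgromroberts}. Finally, a similar small-surplus regime has been studied for envy-freeness up to any good, without money; see \citet{amanatidis} and \citet{mahara}.

\section{Model}\label{sec:model}

\subsection{Setup}

There are $n\ge2$ agents and a finite set $M$ of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}$ with $v_i(\emptyset)=0$. Writing $S+t$ for $S\cup\{t\}$, we assume that
\begin{equation}\label{eq:marginal}
0\le v_i(S+t)-v_i(S)\le1\qquad\text{for all $i$, all $S\subseteq M$ and all $t\notin S$.}
\end{equation}
A \emph{list} $\B=(B_1,\dots,B_n)$ consists of $n$ labeled bundles, some of which may be empty. A \emph{package} is a bundle together with a subsidy, and agent $i$ values the package $(S,s)$ at $v_i(S)+s$.

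\begin{definition}
A vector $p\in\mathbb{R}^n$ \textbf{supports} $\B$ if the packages $(B_j,p_j)$ can be assigned one to each agent so that every agent receives a package that she values most.
\end{definition}

An \emph{envy-free outcome} is a list that partitions $M$, together with a nonnegative supporting vector and a corresponding assignment. Adding a constant to a supporting vector leaves it supporting. We therefore allow negative entries in intermediate steps and control only differences between entries.

We use one standard fact. For a given list, an assignment is envy-free under some vector $p$ if and only if it is cyclically monotone, meaning that no cyclic exchange of bundles raises total value \citep{rochet,halpernshah}. Every list therefore has a supporting vector. Moreover, a supporting vector makes every value-maximizing assignment envy-free \citep{shapleyshubik}.

\begin{definition}
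Fix a list of disjoint bundles and some goods outside them. A placement of these goods in the bundles is \textbf{safe} if the resulting list is supported by a vector $p$ such that $p_j\le1$ for all $j$, and $p_j\ge0$ for every bundle $j$ that received a good.
\end{definition}

Safety asks that no enlarged bundle be more than a dollar ahead of any other bundle. It puts no such limit on the remaining bundles, which may have been far ahead to begin with. The general one-dollar question asks whether all of $M$ can be placed safely in $n$ empty bundles.

\subsection{The Case of One Extra Good}

A single good can always be placed greedily.

\begin{observation}\label{obs:one}
Suppose $p$ supports $\B$ and $p_x=\max_jp_j$. Then adding any one good to $B_x$ is safe.
\end{observation}

Normalize $p_x=1$. By \eqref{eq:marginal}, nobody prefers the enlarged bundle with no subsidy to $B_x$ with a dollar. We can lower the other subsidies until a chain of indifferent agents takes up the enlarged bundle and releases $B_x$. The example in Section~\ref{sec:intro} shows why this step cannot simply be repeated: the second round of cuts may push the first enlarged bundle below zero.

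\subsection{Two Extra Goods}

Our main result shows that this can be avoided by placing the goods jointly.

\begin{theorem}\label{thm:two}
For every list of $n$ disjoint bundles and any two goods $g,h$ outside them, there is a safe placement of $g$ and $h$.
\end{theorem}

To explain the argument, we measure how costly it is to exchange one bundle for another. Take a vector $p$ that supports $\B$, and number the agents so that agent $j$ holds $B_j$. Her utility is $u_j=v_j(B_j)+p_j$. For a bundle $B_k$ of the list and for an arbitrary set $S$, define
\[
\ell(j,k)=u_j-v_j(B_k)-p_k\ge0,\qquad \ell(j,S)=u_j-v_j(S).
\]
Let $d(j,k)$ be the length of a shortest path from $j$ to $k$ with arc lengths $\ell$, so that $d(j,j)=0$. Set
\begin{equation}\label{eq:d}
d(j,S)=\min_k\{d(j,k)+\ell(k,S)\},\qquad \beta(S)=\min_jd(j,S).
\end{equation}
Thus $d(j,S)$ is the least total loss from a chain of exchanges that releases $B_j$ and takes up $S$ with no subsidy. We call $\beta(S)$ the \emph{margin} of $S$. It is the largest subsidy at which $S$ can be offered without being envied.

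Now choose $p$ as large as possible subject to $p_j\le1$ for all $j$, and call $j$ a \emph{root} if $p_j=1$. Suppose we add $g$ to a root $x$ and $h$ to another root $y$, producing bundles $Q$ and $Q'$. As the subsidy of $Q$ ranges from $0$ to its margin, the cost of exchanging $B_x$ for $Q$ ranges over the interval
\[
[\,d(x,Q)-\beta(Q),\ d(x,Q)\,].
\]
The cost of exchanging $B_x$ for $Q'$ ranges over the corresponding interval for $Q'$. The first step of the proof shows that the placement is safe whenever these intervals meet. At a common point, $B_x$ can be exchanged for either new bundle. The exchange that releases $B_y$ can then use whichever one suits it, and neither new subsidy has to be cut.

The second step finds $x$ and $y$. From a root, add a good and move to a root nearest to the enlarged bundle. Repeat, alternating between $g$ and $h$, until the walk cycles. Choose $x$ at the step of the cycle with the largest margin, and say that this step uses $g$. Seen from $x$, the intervals of successive steps may jump up, but they cannot leave a gap on the way down, and the last one reaches zero. We may use only the steps that carry $h$, so every other interval is missing. However, no missing interval is longer than that of $Q$, which therefore cannot slip through unmet.

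In the example, take $x$ and $y$ to be the bundles $\{b\}$ and $\{c\}$. The two intervals are $[1/2,1]$ and $[0,1/2]$, and they meet. The proof in Appendix~\ref{app:thm} also treats the cases in which the walk stands still.

\section{Application: One Dollar Each}\label{sec:application}

Theorem~\ref{thm:two} controls the bundles that receive a good. The other bundles need no attention if they were already close in value. Define the \emph{spread} of a list as
\[
\Delta(\B)=\max_{i,j,k}\{v_i(B_j)-v_i(B_k)\}.
\]
If $\B$ partitions all the goods, subsidies of at most $\Delta(\B)$ suffice. The next result shows that two further goods cost nothing once the spread is at least a dollar.

\begin{proposition}\label{prop:spread}
Suppose that $\B$ is a list of disjoint bundles containing all but at most two goods of $M$. Then there is an envy-free outcome in which each agent receives at most $\max\{1,\Delta(\B)\}$ and some agent receives nothing.
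\end{proposition}

Say that two goods have the same \emph{type} if exchanging them never changes any agent's value for a set.

\begin{proposition}\label{prop:few}
One dollar per agent, and $n-1$ dollars in total, suffice for an envy-free outcome in each of the following cases.
\begin{enumerate}[itemsep=0pt]
\item There are at most $n+2$ goods.
\item The numbers of goods of the different types leave remainders modulo $n$ that sum to at most $n+2$.
\item All but at most two of the goods belong to two types.
\end{enumerate}
Neither bound can be improved in any of these cases.
\end{proposition}

The first case allows completely arbitrary monotone valuations. The other two allow any number of goods. For instance, the third covers an estate consisting of a house, a painting, and any quantities of two standardized assets. Each heir may value combinations of these in any way consistent with \eqref{eq:marginal}.

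\section{Discussion}\label{sec:discussion}

\subsection{Computation}

Given the list in Proposition~\ref{prop:spread}, there are only $n^2$ ways to place the two goods. For each, a value-maximizing assignment and its smallest nonnegative supporting vector can be found in polynomial time \citep{halpernshah}. The lists needed for Proposition~\ref{prop:few} are explicit once the types are known. The outcomes above can therefore be computed in polynomial time, using $O(n^2)$ value queries.

\subsection{Three or More Goods}

The proof uses the number two in two places. First, an indifference at $x$ makes the exchange costs of the other replaced bundle irrelevant. This matters because those costs can change abruptly as the second good moves. With three goods, two replaced bundles would have to be controlled while they move. Second, a walk that alternates between two goods skips one step at a time, and the largest margin covers one step. A walk with three goods skips two.

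We have neither a proof nor a counterexample for the analogue of Theorem~\ref{thm:two} with three goods. A proof for every number of goods would settle the general one-dollar question. A counterexample need not refute it, because an actual instance leaves us free to choose the initial bundles.

\section{Conclusion}\label{sec:conclusion}

For monotone valuations, the subsidy needed for envy-freeness can grow because the effects of different goods accumulate along chains of agents. We have shown that the effects of two goods can always be kept from accumulating. This gives the optimal bound of one dollar each for up to $n+2$ goods, and for any instance that is within two goods of a nearly equal split. Whether one dollar, or any constant, suffices for all monotone valuations remains open.

\appendix
\section{Appendix}\label{app}

\subsection{Exchange Lemmas and Proof of Observation~\ref{obs:one}}

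Throughout this subsection, $p$ is any vector supporting a list $\B$, agent $j$ holds $B_j$, and $u,\ell,d,\beta$ are as in Section~\ref{sec:model}. Packages are distinguished by their labels even when their contents coincide. Lemmas~\ref{lem:menu} and~\ref{lem:oneoffer} use only the values of the bundles, so they do not require the bundles to be disjoint. Definition \eqref{eq:d} gives the triangle inequality
\begin{equation}\label{eq:triangle}
d(j,S)\le d(j,k)+d(k,S).
\end{equation}

Take one or two \emph{offers} $(Q_a,s_a)$, where $Q_a$ is a set of goods and $s_a\in\mathbb{R}$, and put
\[
D(j)=\min_a\{d(j,Q_a)-s_a\}.
\]
The \emph{menu} consists of the offers and the $n$ packages $(B_j,p_j-D(j))$. Draw an arc $j\to k$ if agent $j$ values the package containing $B_k$ most highly in the menu. Draw an arc $j\to Q_a$ if she values that offer most highly.

\begin{lemma}\label{lem:menu}
Every agent $j$ values $(B_j,p_j-D(j))$ most highly in the menu. There is a directed path from $j$ to $Q_a$ if and only if $D(j)=d(j,Q_a)-s_a$.
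\end{lemma}

\begin{proof}
Agent $j$ obtains $u_j-D(j)$ from her own package, $u_j-\ell(j,k)-D(k)$ from the package containing $B_k$, and $u_j-\ell(j,Q_a)+s_a$ from offer $a$. By \eqref{eq:d} and \eqref{eq:triangle},
\[
D(j)\le\ell(j,k)+D(k),\qquad D(j)\le\ell(j,Q_a)-s_a.
\]
This proves the first claim, and shows that an arc is present exactly when the corresponding inequality binds.

Sum these inequalities along any sequence from $j$ to $Q_a$ of total length $\lambda$. We get $D(j)\le\lambda-s_a$, with equality exactly when all arcs of the sequence are present. The second claim follows because $D(j)\le d(j,Q_a)-s_a\le\lambda-s_a$, and the last inequality binds for a shortest sequence.
\end{proof}

To \emph{shift} along a simple path $j_0\to\dots\to j_r\to Q_a$ is to give each agent on it the next package. Everyone still holds a most valued package, the offer $Q_a$ is taken, and $B_{j_0}$ is released.

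\begin{lemma}\label{lem:oneoffer}
Fix a set $Q$, a number $s$ and an index $x$. The list obtained by replacing $B_x$ with $Q$ is supported by the vector that gives $s$ to $Q$ and $p_j+s-d(j,Q)$ to $B_j$ for $j\ne x$.
\end{lemma}

\begin{proof}
With the single offer $(Q,s)$, Lemma~\ref{lem:menu} gives a path from $x$ to $Q$. Take a simple one and shift along it.
\end{proof}

\begin{lemma}\label{lem:twooffers}
Fix offers $(Q,s)$ and $(Q',s')$ and indices $x\ne y$. Suppose that either
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $d(x,Q)-s=d(x,Q')-s'$, or
\item $D(x)=d(x,Q)-s$ and $D(y)=d(y,Q')-s'$.
\end{enumerate}
Then the list obtained by replacing $B_x$ with $Q$ and $B_y$ with $Q'$ is supported by a vector that gives $s$ to $Q$, $s'$ to $Q'$, and at most $p_j-D(j)$ to $B_j$ for $j\ne x,y$.
\end{lemma}

\begin{proof}
Suppose first that (b) holds and (a) fails. By Lemma~\ref{lem:menu}, there are simple paths from $x$ to $Q$ and from $y$ to $Q'$. If they shared a vertex, there would also be a path from $x$ to $Q'$, and (a) would hold. So they are disjoint, and we shift along both.

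Now suppose that (a) holds. There are then paths from $x$ to both offers. Shifting along the path to $Q$ gives an assignment $\mu$, and shifting instead along the path to $Q'$ gives an assignment $\mu'$. Both give every agent a most valued package in the menu. Both use all the $B_j$ with $j\ne x$. In addition, $\mu$ uses $Q$ and $\mu'$ uses $Q'$.

Let $\C$ be the list with $B_x$ replaced by $Q$. Under $\mu$, it is supported by the menu subsidies $q_x=s$ and $q_j=p_j-D(j)$ for $j\ne x$. Define $\tilde\ell$ and $\tilde d$ from $\C$, $q$ and $\mu$, indexing each agent by the position in $\C$ of the bundle she holds. Nobody strictly prefers $(Q',s')$ to her package, so
\[
\tilde d(j,Q')\ge s'\quad\text{for all }j.
\]

We claim that equality holds at $j=x$. Send each package used by $\mu$ to the package that its $\mu$-holder receives under $\mu'$. This map is injective and does not have $Q$ in its image. Iterating it from $Q$ therefore never repeats a package, and must end at $Q'$. At each step the agent concerned is indifferent between her two packages. Hence the steps within $\C$ have $\tilde\ell=0$, and the final step to $Q'$ has $\tilde\ell=s'$. This proves the claim.

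Apply Lemma~\ref{lem:oneoffer} to $\C$, replacing $B_y$ with $Q'$ at subsidy $s'$. Position $j\ne y$ receives $q_j+s'-\tilde d(j,Q')$. This is at most $q_j$, and it equals $s$ at $j=x$.
\end{proof}

The next lemma is where the bound on marginal values enters.

\begin{lemma}\label{lem:enlarge}
If $t\notin B_k$, then for every $j$,
\[
d(j,B_k+t)\ge d(j,k)+p_k-1,\qquad\text{and}\qquad d(k,B_k+t)\le p_k.
\]
In particular, $p_k-1\le\beta(B_k+t)\le p_k$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:marginal} gives $\ell(i,B_k+t)\ge\ell(i,k)+p_k-1$ for all $i$. Add $d(j,i)$, use $d(j,i)+\ell(i,k)\ge d(j,k)$, and minimize over $i$. For the second inequality, monotonicity gives $d(k,B_k+t)\le\ell(k,B_k+t)\le u_k-v_k(B_k)=p_k$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:one}]
Normalize $p_x=1$, and let $Q$ be the enlarged bundle. By Lemma~\ref{lem:enlarge}, $d(j,Q)\ge0$ for all $j$. Lemma~\ref{lem:oneoffer} with $s=0$ gives subsidy $0$ to $Q$ and at most $p_j\le1$ to every other bundle.
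\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:thm}

Fix a value-maximizing assignment for $\B$, and number the agents so that agent $j$ holds $B_j$. The vectors $p$ that make this assignment envy-free and satisfy $p_j\le1$ for all $j$ form a nonempty polyhedron, on which $\sum_jp_j\le n$. Choose $p$ in it to maximize $\sum_jp_j$. Let $X=\{j:p_j=1\}$ be the set of roots.

\begin{lemma}\label{lem:roots}
For every $j$ there is a root $r$ with $d(r,j)=0$. Consequently, for every set $S$ there is a root $r$ with $d(r,S)=\beta(S)$.
\end{lemma}

\begin{proof}
Let $\delta_j=\min_k\{1-p_k+d(k,j)\}\ge0$. Taking $k=j$ shows that $p_j+\delta_j\le1$. Also $\delta_k\le\delta_j+\ell(j,k)$ for all $j,k$, which says that the assignment is envy-free under $p+\delta$. The choice of $p$ forces $\delta=0$, and this is the first claim. For the second, take $j$ attaining $\beta(S)$ and apply \eqref{eq:triangle} with a root at distance zero from $j$.
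\end{proof}

\paragraph{Case 1: There is only one root.}
Let $X=\{x\}$. By Lemma~\ref{lem:roots}, $d(x,S)=\beta(S)$ for every $S$. Let $y$ maximize $p_y$ over $y\ne x$, and put
\[
e=1-p_y>0,\qquad Q=B_x+g,\qquad Q'=B_y+h,\qquad s=\beta(Q)+e,\qquad s'=\beta(Q')+e.
\]
Lemma~\ref{lem:enlarge} gives $s\ge0$ and $0\le s'\le1$. Furthermore,
\[
d(x,Q)-s=d(x,Q')-s'=-e,
\]
and $D(j)\ge-e$ for all $j$.

If $s\le1$, apply Lemma~\ref{lem:twooffers}(a). The two enlarged bundles receive $s,s'\in[0,1]$. Every other bundle receives at most $p_j+e\le1$, so the placement is safe.

If $s>1$, apply Lemma~\ref{lem:oneoffer} to replace only $B_x$ with $Q$. Then $Q$ receives $s$, and every other bundle receives at most $p_j+e\le1$. Thus $Q$ has the largest subsidy. By Observation~\ref{obs:one}, adding $h$ to $Q$ is safe for this new list. Since $Q+h$ is the only bundle that has received a good, placing both goods in $B_x$ is safe for $\B$.

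\paragraph{Case 2: There are at least two roots.}
We first record a sufficient condition for safety. Let $x\ne y$ be roots, and form $Q$ and $Q'$ by adding one of $g,h$ to $B_x$ and the other to $B_y$. By Lemma~\ref{lem:enlarge}, both margins lie in $[0,1]$. If $s\in[0,\beta(Q)]$ and $s'\in[0,\beta(Q')]$, then $D(j)\ge0$ for all $j$. So the placement is safe whenever such $s,s'$ satisfy (a) or (b) of Lemma~\ref{lem:twooffers}. In particular, it is safe if
\begin{equation}\label{eq:meet}
[\,d(x,Q)-\beta(Q),\ d(x,Q)\,]\ \cap\ [\,d(x,Q')-\beta(Q'),\ d(x,Q')\,]\ne\emptyset.
\end{equation}

For each root $z$ and each $t\in\{g,h\}$, use Lemma~\ref{lem:roots} to choose a root $\nu(z,t)$ with
\[
d(\nu(z,t),B_z+t)=\beta(B_z+t).
\]
Write $\bar t$ for the other good, and consider the map
\[
F(z,t)=(\nu(z,t),\bar t\,)
\]
on the finite set $X\times\{g,h\}$. Call $z$ \emph{stationary} if $\nu(z,g)=\nu(z,h)=z$. A stationary root gives the cycle $\{(z,g),(z,h)\}$ of $F$, which we call \emph{trivial}.

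\medskip
\noindent\emph{Case 2a: $F$ has a nontrivial cycle.}
Write the cycle as $(z_0,t_0),\dots,(z_{L-1},t_{L-1})$, with $z_L=z_0$. The goods alternate, so $L$ is even and $t_i\ne t_0$ for odd $i$. Let $Q_i=B_{z_i}+t_i$ and $\beta_i=\beta(Q_i)$. Choose the starting point so that $\beta_0=\max_i\beta_i$, and put
\[
x=z_0,\qquad \varphi_i=d(x,Q_i),\qquad I_i=[\varphi_i-\beta_i,\ \varphi_i].
\]
Lemma~\ref{lem:enlarge}, the triangle inequality \eqref{eq:triangle}, and the equality $d(z_{i+1},Q_i)=\beta_i$ give
\begin{equation}\label{eq:chain}
d(x,z_i)\le\varphi_i,\qquad 0\le\varphi_i-\beta_i\le d(x,z_{i+1})\qquad(0\le i<L).
\end{equation}
Since $z_L=x$, we have $\varphi_{L-1}-\beta_{L-1}=0$. By \eqref{eq:meet}, it suffices to find an odd $i$ with $z_i\ne x$ and $I_0\cap I_i\ne\emptyset$.

Suppose first that $z_1=x$. Then \eqref{eq:chain} gives $\varphi_0-\beta_0=0$, so both $I_0$ and $I_{L-1}$ contain $0$. If $z_{L-1}=x$, then $(z_{L-1},t_{L-1})=(z_1,t_1)$. This would force $L=2$ and make the cycle trivial. Hence $z_{L-1}\ne x$, and $i=L-1$ works.

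Suppose now that $z_1\ne x$. Let $i$ be the smallest odd index with
\[
\varphi_i-\beta_i\le\varphi_0.
\]
It exists because $L-1$ qualifies. To see that $I_0$ and $I_i$ meet, it remains to check that $\varphi_i\ge\varphi_0-\beta_0$. If $i=1$, then \eqref{eq:chain} gives $\varphi_1\ge d(x,z_1)\ge\varphi_0-\beta_0$, and $z_1\ne x$ by assumption. If $i\ge3$, then \eqref{eq:chain} and the minimality of $i$ give
\[
\varphi_{i-1}\ge d(x,z_{i-1})\ge\varphi_{i-2}-\beta_{i-2}>\varphi_0.
\]
Using \eqref{eq:chain} again, together with $\beta_{i-1}\le\beta_0$, we obtain
\[
\varphi_i\ge d(x,z_i)\ge\varphi_{i-1}-\beta_{i-1}>\varphi_0-\beta_0\ge0.
\]
Thus the intervals meet. The same line shows that $d(x,z_i)>0$, so $z_i\ne x$.

\medskip
\noindent\emph{Case 2b: Every cycle of $F$ is trivial.}
Since $F$ has a cycle, there is a stationary root $x$.

Suppose there is a second stationary root $y$. Take $Q=B_x+g$ and $Q'=B_y+h$, with $s=\beta(Q)$ and $s'=\beta(Q')$. Then $d(x,Q)-s=0$ and $d(y,Q')-s'=0$, while $D\ge0$. So Lemma~\ref{lem:twooffers}(b) applies, and the placement is safe.

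Otherwise $x$ is the only stationary root, and every orbit of $F$ reaches it. Start from another root, which exists in Case~2, and take the step at which the orbit first enters $x$. This gives a root $y\ne x$ and a good $t$ with $\nu(y,t)=x$. Let $Q=B_x+\bar t$ and $Q'=B_y+t$. Then $d(x,Q)=\beta(Q)$ and $d(x,Q')=\beta(Q')$, so both intervals in \eqref{eq:meet} contain $0$. The placement is safe. \qed

\subsection{Proof of Proposition~\ref{prop:spread}}

We may assume that exactly two goods lie outside $\B$, by adding dummy goods that never change any value and discarding them at the end. Let $(A_1,\dots,A_n)$ result from a safe placement, and let $p$ be the corresponding supporting vector. Raise all entries of $p$ equally until the largest, say $p_k$, equals $1$. Bundles that received a good still have nonnegative subsidies.

Suppose $A_j=B_j$ received no good, and let $i$ be its holder. She does not envy the holder of $A_k$, and $B_k\subseteq A_k$. Therefore
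\[
p_j\ge1+v_i(A_k)-v_i(B_j)\ge1+v_i(B_k)-v_i(B_j)\ge1-\Delta(\B).
\]
All entries of $p$ thus lie between $1-\max\{1,\Delta(\B)\}$ and $1$. Subtracting the smallest entry gives the required outcome. \qed

\subsection{Proof of Proposition~\ref{prop:few}}

By Proposition~\ref{prop:spread}, it suffices to find a list with spread at most one that omits at most two goods.

In the first case, set aside at most two goods and put each remaining good in its own bundle. Every agent values every bundle in $[0,1]$.

In the second case, let type $\tau$ have $k_\tau n+r_\tau$ goods, where $0\le r_\tau<n$. Give each bundle $k_\tau$ goods of every type $\tau$. These $n$ bundles have a common value $w_i$ for agent $i$. At most $n+2$ goods remain. Set aside at most two of them and add the others to distinct bundles. By \eqref{eq:marginal}, agent $i$ now values every bundle in $[w_i,w_i+1]$.

In the third case, set aside the exceptional goods, and write the numbers of the other two types as $k_1n+r_1$ and $k_2n+r_2$. If $r_1+r_2\le n$, use the preceding construction. Otherwise $r_1,r_2\ge1$ and $(n-r_1)+(n-r_2)<n$. Form $n-r_1$ bundles with type counts $(k_1,k_2+1)$, form $n-r_2$ bundles with counts $(k_1+1,k_2)$, and give the remaining $r_1+r_2-n$ bundles the counts $(k_1+1,k_2+1)$. This uses all goods of both types. If agent $i$ values a bundle of the last kind at $w_i$, she values every bundle in $[w_i-1,w_i]$.

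For tightness, take a single good that every agent values at one dollar, as in \citet{halpernshah}. This instance belongs to all three cases, and each of the $n-1$ agents who do not receive the good needs a dollar. \qed

\end{document}
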